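\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{notation}[theorem]{\bf Notation}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\angbra}[1]{\left\langle #1 \right\rangle}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}_q}
\numberwithin{equation}{section}

\title{The factor two in short minimal codes and covering codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

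\begin{document}

\maketitle

\begin{abstract}
H\'eger and Nagy showed that about $2k$ random lines of $\PG(k-1,q)$ form a strong blocking set, and obtained short minimal codes and covering codes from this. We ask whether the factor $2$ is necessary. For minimal codes we prove that no construction from independently placed pieces can avoid it: with arbitrary pieces of dimension $o(k)$ in place of lines, at least $(2-o(1))qk$ points are needed, and $(s+1-o(1))q^sk$ points in codimension $s$. For covering codes we remove the factor: for every $q$, the space $\PG(N,q^N)$ has an $(N-1)$-saturating set of size $(N+O(\sqrt N))(q+1)$. More generally, $\PG(N,q^{\varrho+1})$ has a $\varrho$-saturating set whose size is $\varrho+O(\sqrt\varrho)$ times that of $\PG(N-\varrho,q)$. This coefficient is asymptotically best possible for constructions from subgeometries over large fields.
\end{abstract}

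\section{Introduction}

Let $q$ be a prime power and let $\F_q$ be the field of order $q$. An $[n,k]_q$ code is a $k$-dimensional subspace of $\F_q^n$. We write $\PG(N,q)$ for the $N$-dimensional projective space over $\F_q$, and $\theta_N=q^N+\dots+q+1$ for the number of its points.

\begin{defi}[Minimal codes]
A linear code is \emph{minimal} if the supports of any two linearly independent codewords are incomparable. The smallest $n$ for which a minimal $[n,k]_q$ code exists is denoted by $m(k,q)$.
\end{defi}

\begin{defi}[Cutting and strong blocking sets]
A point set $\B$ of $\PG(k-1,q)$ is a \emph{cutting $s$-blocking set} if $\angbra{\B\cap\Lambda}=\Lambda$ for every subspace $\Lambda$ of codimension $s$. For $s=1$ we speak of a \emph{strong blocking set}.
\end{defi}

A non-degenerate code is minimal exactly when the columns of its generator matrix form a strong blocking set \cite{ABN,TQLZ}. The order of magnitude of $m(k,q)$ is given by the next theorem. The lower bound is due to Alfarano, Borello, Neri and Ravagnani, and the upper bound to H\'eger and Nagy, who took a union of random lines.

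\begin{theorem}[\cite{ABNR,HN}]\label{known}
$(k-1)(q+1)\le m(k,q)\le 2(k-1)(q+1)$.
\end{theorem}

Both bounds have been refined \cite{ABN2,BDGP,Scotti}, but their ratio still tends to $2$ as $q$ grows. Explicit constructions of size $O(qk)$ are known with larger constants \cite{ABDN,BK}. In codimension $s$ the gap widens to $s+1$. A cutting $s$-blocking set has at least $(k-s)\theta_s$ points \cite{BDGP}, while about $(s+1)k$ random $s$-dimensional subspaces suffice when $q$ is large \cite{HN}; see also \cite{BT}.

One might hope to do better by replacing the lines with a cleverer building block. Passing from random points \cite{CCP} to random lines saved a factor $\ln q$, and in small dimensions there are sets which outperform lines. For instance, if $q$ is a cube, three subgeometries form a strong blocking set of size $(3+o(1))q$ in $\PG(3,q)$ \cite{BCMP,ASW}, where four lines would be needed. The following definition covers all attempts of this kind.

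\begin{defi}[Random unions]
Let $X_i$ be a non-empty point set of $\PG(d_i-1,q)$, where $d_i\le k$ and $1\le i\le m$. Embed these spaces into $\PG(k-1,q)$ by independent, uniformly chosen injective linear maps. We call the union of the images of the $X_i$ a \emph{random union} of \emph{length} $\sum|X_i|$ and \emph{width} $\max d_i$.
\end{defi}

Our first result is that no choice of the pieces helps.

\begin{theorem}\label{main1}
For every prime power $q$, every $s\ge1$ and every $0<\varepsilon<1$ there is a $\delta>0$ such that the following holds for all large $k$. A random union in $\PG(k-1,q)$ of width at most $\delta k$ and length at most
\[
(1-\varepsilon)(s+1)q^sk
\]
is a cutting $s$-blocking set with probability at most $q^{-\delta k}$.
\end{theorem}

Thus the threshold length for random unions of width $o(k)$ is never below $(2-o(1))qk$, and lines are optimal pieces up to a factor $1+1/q$. We stress that Theorem~\ref{main1} concerns a class of constructions. It gives no new lower bound on $m(k,q)$, and we leave open whether the factor $2$ is necessary for all strong blocking sets.

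Strong blocking sets were introduced in \cite{DGMP} as a tool for constructing covering codes. In that application the factor $2$ turns out to be unnecessary.

\begin{defi}[Saturating sets, length function]
A point set $S$ of $\PG(N,q)$ is \emph{$\varrho$-saturating} if every point of the space lies in the span of at most $\varrho+1$ points of $S$. The smallest size of such a set is $s_q(N,\varrho)$. The smallest length of a $q$-ary linear code of codimension $r$ and covering radius at most $R$ is $l_q(r,R)$.
\end{defi}

We do not require $\varrho$ to be the least integer with the above property. Reading the points of $S$ as the columns of a parity check matrix gives $l_q(r,R)=s_q(r-1,R-1)$.

Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} observed that a cutting $(N-\varrho)$-blocking set of a subgeometry $\PG(N,q)$ is $\varrho$-saturating in $\PG(N,q^{\varrho+1})$. This is the source of part \textit{ii)} below, while part \textit{i)} uses several subgeometries at once.

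\begin{theorem}\label{knownsat}
Let $1\le\varrho<N$.
\begin{enumerate}
\item[i)] {\rm (Denaux \cite{Denaux})}
\[
\frac{\varrho+1}{e}\,q^{N-\varrho}<s_{q^{\varrho+1}}(N,\varrho)\le\frac{(\varrho+1)(\varrho+2)}2\left(q^{N-\varrho}+\frac{2\varrho}{\varrho+2}\,\theta_{N-\varrho-1}\right).
\]
\item[ii)] {\rm (H\'eger, Nagy \cite{HN})} There are $c_1(q)$ and $c_2(q)$, tending to $1$ and $0$ respectively as $q\to\infty$, such that
\[
s_{q^{\varrho+1}}(N,\varrho)\le\lceil c_1(q)(N-\varrho+1)\varrho+c_2(q)\rceil\,\theta_{N-\varrho}.
\]
Moreover, $s_{q^N}(N,N-1)\le 2N(q+1)$.
\end{enumerate}
\end{theorem}

The leading coefficient $\varrho+1$ is known when $\varrho+1$ divides $N+1$ \cite{DMP}. Greedy and probabilistic bounds carry an additional factor $(\ln q)^{1/(\varrho+1)}$, which is harmless for small $q$ but unbounded in general. Our second result holds uniformly in all three parameters.

\begin{theorem}\label{main2}
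There is an absolute constant $C$ such that, for every prime power $q$ and all $1\le\varrho<N$,
\[
s_{q^{\varrho+1}}(N,\varrho)\le\left(\varrho+1+C\sqrt{\varrho+1}\right)\theta_{N-\varrho}.
\]
For $\varrho\ge168$ one may take $C=56$. In particular,
\[
s_{q^N}(N,N-1)\le\left(N+C\sqrt N\right)(q+1).
\]
\end{theorem}

Let us compare the last bound with what strong blocking sets of $\PG(N,q)$ can give. By Theorem~\ref{known}, none of them has fewer than $N(q+1)$ points. If $q\ge N$, those consisting of lines need at least $\lfloor 3N/2\rfloor$ lines \cite{FS,HN}, and random unions need about $2Nq$ points by Theorem~\ref{main1}. So Theorem~\ref{main2} attains asymptotically the best bound that the method of \cite{DGMP} could ever yield, whatever the true value of $m(k,q)$ is. We also show that for large $q$ a construction from subgeometries needs at least $\varrho+1$ of them (Proposition~\ref{linlower}).

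Section~\ref{sec:prelim} collects some elementary estimates. Section~\ref{sec:geom} contains the geometric parts of both proofs. Theorem~\ref{main1} is proved in Section~\ref{sec:prob}, and Theorem~\ref{main2} in Section~\ref{sec:cov}.

\section{Preliminaries}\label{sec:prelim}

We identify a point of a projective space with any nonzero vector representing it. The number of $j$-dimensional subspaces of $\F_q^n$ is the Gaussian binomial coefficient $\qbinom nj$.

\begin{lemma}\label{prod}
For every $q\ge2$,
\[
\prod_{i\ge1}(1-q^{-i})\ge1-\frac1q-\frac1{q^2}\ge\max\left\{\frac14,\ 1-q^{-1/3}\right\}.
\]
Consequently, $\qbinom nj\le4q^{j(n-j)}$. Moreover, $j$ given independent vectors of $\F_q^n$ and $n-j$ independently and uniformly chosen vectors fail to form a basis with probability at most $q^{-1/3}$.
\end{lemma}

Entropies are denoted by $H$ and are taken to the base $q$. We use submodularity in its usual form: if the random variable $Y_0$ is a function of $Y_1$ and also a function of $Y_2$, then
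\begin{equation}\label{submod}
H(Y_1,Y_2)+H(Y_0)\le H(Y_1)+H(Y_2).
\end{equation}

\begin{defi}
Let $\mu$ be a probability distribution on a finite set $\Omega$. Its \emph{density} is the function $w(z)=|\Omega|\,\mu(z)$, and its \emph{deficiency} is
\[
D(\mu)=\E_\mu\log_qw=\log_q|\Omega|-H(\mu).
\]
\end{defi}

\begin{lemma}\label{variance}
If $w\le q^d$ everywhere, then $\Var_\mu(\log_qw)\le(d+3)D(\mu)$.
\end{lemma}

The two lemmas are short calculations, which are carried out in the Appendix.

\section{Geometrical arguments}\label{sec:geom}

\subsection{Unblocked flags}

Fix $s\ge1$ and put $t=s+1$. In this subsection and in Section~\ref{sec:prob}, points are column vectors and linear functionals are row vectors.

\begin{defi}
Let $X$ be a point set of $\PG(d-1,q)$. A $t\times d$ matrix with rows $f_1,\dots,f_s,g$ is \emph{bad for $X$} if $gx=0$ for every $x\in X$ with $f_1x=\dots=f_sx=0$.
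\end{defi}

\begin{lemma}\label{flag}
If a matrix of rank $t$ is bad for $\B$, then $\B$ is not a cutting $s$-blocking set.
\end{lemma}

\begin{proof}
The first $s$ rows define a subspace $\Lambda$ of codimension $s$. The last row defines a hyperplane of $\Lambda$, and this hyperplane contains $\B\cap\Lambda$.
\end{proof}

\begin{notation}
Let $Z$ be a random $t\times d$ matrix with distribution $\mu$, and let $U$ be a subspace of $\F_q^t$. We write $Z|_U$ for the linear map $U\to\F_q^d$, $u\mapsto uZ$. The distribution of $Z|_U$ on the set of all linear maps $U\to\F_q^d$ is denoted by $\mu^U$.
\end{notation}

The next proposition is the key to Theorem~\ref{main1}. It says that every point set has many bad matrices, and that no subspace $U$ carries more than its share of the cost of being bad.

\begin{proposition}\label{planted}
For every point set $X$ of $\PG(d-1,q)$ there is a distribution $\mu$ on the $t\times d$ matrices such that $\mu$ is supported on matrices which are bad for $X$, its density is at most $q^d$, and for every subspace $U$ of $\F_q^t$,
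\[
D(\mu^U)\le\frac{\dim U}{t}\cdot\frac{|X|}{q^s}.
\]
\end{proposition}

\begin{proof}
Choose $f_1,\dots,f_s$ independently and uniformly. Let $L\le\F_q^d$ be the span of those $x\in X$ on which all of them vanish. Choose $g$ uniformly among the functionals vanishing on $L$. The resulting matrix $Z$ is bad for $X$, and its distribution $\mu$ has density $q^{\dim L}\le q^d$ at each bad matrix. A given point is annihilated by $f_1,\dots,f_s$ with probability $q^{-s}$, so
\begin{equation}\label{total}
D(\mu)=\E\dim L\le|X|/q^s.
\end{equation}

Let $F$ be the hyperplane $u_t=0$ of $\F_q^t$. If $U\le F$, then $Z|_U$ is uniform and $D(\mu^U)=0$.

Suppose that $P\in\GL(t,q)$ satisfies $FP=F$. Passing from $Z$ to $PZ$ does not change the span of the first $s$ rows, and it replaces $g$ by a nonzero multiple of $g$ plus an element of this span. Hence it preserves both $L$ and badness, and $PZ$ has the same distribution as $Z$. The matrices $P$ act transitively on the $j$-dimensional subspaces not contained in $F$. Therefore $D(\mu^U)$ takes the same value $D_j$ on all these subspaces. Put $D_0=0$.

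Take a basis $b_1,\dots,b_t$ of $\F_q^t$ with no element in $F$, such as $e_1+e_t,\dots,e_s+e_t,e_t$. For $1\le j<t$, let
\[
U=\angbra{b_1,\dots,b_j},\qquad U'=\angbra{b_1,\dots,b_{j-1},b_{j+1}}.
\]
Apply \eqref{submod} to $Z|_U$, $Z|_{U'}$ and $Z|_{U\cap U'}$. Since $D(\mu^V)=d\dim V-H(Z|_V)$ for every subspace $V$, we get $D_{j+1}+D_{j-1}\ge2D_j$. Thus $D_0,D_1,\dots,D_t$ is a convex sequence starting at $0$, and $D_j\le\frac jtD_t$. As $D_t=D(\mu)$, the claim follows from \eqref{total}.
\end{proof}

\subsection{Saturating sets from concurrent subgeometries}

From now on we put $R=\varrho+1\ge2$, $Q=q^R$ and $\nu=N-\varrho\ge1$, so that $N+1=R+\nu$. Like Denaux \cite{Denaux}, we use subgeometries through a common subspace. The choice of these subgeometries can be reduced to a problem which does not involve $N$.

\begin{defi}
A spanning set $\cU$ of nonzero vectors of $\F_Q^R$ is \emph{coordinatising} if every $x\in\F_Q^R$ with $x_1\neq0$ can be written as
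\[
x=y_1u_1+\dots+y_Ru_R,
\]
where $u_1,\dots,u_R\in\cU$ and $y_1,\dots,y_R$ is a basis of $\F_Q$ over $\F_q$.
\end{defi}

\begin{proposition}\label{reduction}
If $\cU$ is coordinatising, then $s_Q(N,\varrho)\le|\cU|\,\theta_\nu$.
\end{proposition}

\begin{proof}
Write $0^j$ for a block of $j$ zeros, and let
\[
S=\left\{(0^j,u,v)\colon\ 0\le j\le\nu,\ u\in\cU,\ v\in\F_q^{\nu-j}\right\}.
\]
This set represents at most $|\cU|\theta_\nu$ points of $\PG(N,Q)$. Consider a point $P$ of the space with exactly $j$ leading zeros.

If $j\le\nu$, then $P=(0^j,x,z)$ with $x\in\F_Q^R$, $x_1\ne0$ and $z\in\F_Q^{\nu-j}$. Write $x=\sum y_iu_i$ as in the definition. Expanding each coordinate of $z$ in the basis $y_1,\dots,y_R$ gives $z=\sum y_iv_i$ with $v_i\in\F_q^{\nu-j}$. Hence $P=\sum y_i(0^j,u_i,v_i)$.

If $j>\nu$, then $P$ is supported on the last $R$ coordinates. Since $\cU$ contains a basis, $P$ lies in the span of $R$ of the points $(0^\nu,u)$.
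\end{proof}

For large $q$ there is a simple explicit choice of $\cU$. It already removes the quadratic dependence on $\varrho$ from Theorem~\ref{knownsat}~\textit{i)}, but it still has the factor $2$.

\begin{proposition}\label{explicit}
If $q\ge R$, then there is a coordinatising set of size $2R-1$. Hence $s_Q(N,\varrho)\le(2\varrho+1)\theta_\nu$.
\end{proposition}

\begin{proof}
Let $1,c_2,\dots,c_R$ be a basis of $\F_Q$ over $\F_q$ and put $c=(0,c_2,\dots,c_R)$. Let $\cU$ consist of $e_2,\dots,e_R$ and the vectors $e_1+\lambda c$ for $R$ distinct values $\lambda\in\F_q$. By scaling, it is enough to treat vectors $x$ with $x_1=1$. In the basis $e_1+\lambda c,e_2,\dots,e_R$ such a vector has coordinates
\[
1,\ x_2-\lambda c_2,\ \dots,\ x_R-\lambda c_R.
\]
Regard these $R$ elements as vectors over $\F_q$. Their determinant is a polynomial in $\lambda$ of degree $R-1$, with leading coefficient $\pm\det(1,c_2,\dots,c_R)\ne0$. It is therefore nonzero at one of the chosen values.
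\end{proof}

An \emph{$\F_q$-linear set of rank $n$} is the set of points of $\PG(N,Q)$ represented by the nonzero vectors of an $n$-dimensional $\F_q$-subspace. A subgeometry $\PG(n-1,q)$ is an example. The set $S$ in Proposition~\ref{reduction} lies in the union of $|\cU|$ subgeometries of rank $\nu+1$ and $\nu|\cU|$ subgeometries of smaller rank. The next proposition bounds from below the number of large pieces in any such construction.

\begin{proposition}\label{linlower}
Suppose that a $\varrho$-saturating set of $\PG(N,Q)$ lies in the union of $M$ $\F_q$-linear sets of rank at most $\nu+1$. If $q>(4R+4)^M$, then at least $R$ of these sets have rank exactly $\nu+1$.
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_M$ be the underlying $\F_q$-subspaces, with $\dim V_i=n_i$. Assume that $n_i=\nu+1$ for fewer than $R$ indices.

The span of at most $R$ points of the union is the $\F_Q$-span of some $\F_q$-subspaces $W_i\le V_i$ whose dimensions $j_i$ have sum at most $R$. There are at most $(R+1)^M$ sequences $(j_i)$. By Lemma~\ref{prod}, each sequence allows at most $4^Mq^{\sum j_i(n_i-j_i)}$ choices of the subspaces.

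We have $j_i(n_i-j_i)\le\nu j_i$, with equality only if $j_i=0$, or if $j_i=1$ and $n_i=\nu+1$. By our assumption, $\sum j_i(n_i-j_i)\le\nu R-1$. So there are at most $(4R+4)^MQ^\nu/q<Q^\nu$ spans. Each contains at most $Q^R$ vectors, and they cannot cover $\F_Q^{R+\nu}$.
\end{proof}

\section{Probabilistic approach}\label{sec:prob}

We prove Theorem~\ref{main1} by a truncated second moment argument. The idea of testing a distribution through all its linear images comes from the work of Mosheiff, Resch, Ron-Zewi, Silas and Wootters \cite{MRRSW} on thresholds for random linear codes. We give the argument in full, because our pieces may differ from each other and may grow with $k$.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $t=s+1$, let $\kappa$ be the number of subspaces of $\F_q^t$, and put $\delta=\varepsilon^2/(16\kappa)$. Implied constants depend only on $q$, $s$ and $\varepsilon$. Let $X_1,\dots,X_m$ be the pieces, so that
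\[
d_i\le\delta k,\qquad n=\sum|X_i|\le(1-\varepsilon)tq^sk.
\]

Let $A_i$ be independent uniformly random $k\times d_i$ matrices, and write $A=(A_1|\cdots|A_m)$. Since $m\le n$, the probability that some $A_i$ is not injective is at most $nq^{\delta k-k}=o(1)$. Conditioned on all of them being injective, $\B=\bigcup A_iX_i$ is our random union.

\medskip\noindent\emph{A distribution on bad matrices.}
Let $\mu_i$ be the distribution given by Proposition~\ref{planted} for $X_i$. Let $\mu$ be the distribution of $Z=(Z_1|\cdots|Z_m)$, where the $Z_i$ are independent with distributions $\mu_i$, and let $w$ be its density. For $U\le\F_q^t$, let $w^U(Z)$ be the density of $\mu^U$ at $Z|_U$. Equivalently, $w^U(Z)$ is the conditional expectation of $w(Z)$ given $Z|_U$ when $Z$ is uniform. Define
\[
T=\left\{Z\colon\ w^U(Z)\le q^{(1-\varepsilon/2)k\dim U}\text{ for every subspace }U\ne0\right\}.
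\]

We claim that $\mu(T)\ge1/2$ for large $k$. Fix $U$ of dimension $j\ge1$. Under $\mu$, the variable $\log_qw^U$ is a sum of $m$ independent terms, one for each piece. By Proposition~\ref{planted}, its mean is
\[
\sum_{i=1}^mD(\mu_i^U)\le\frac jt\cdot\frac n{q^s}\le(1-\varepsilon)kj.
\]
The density of $\mu_i^U$ is an average of values of the density of $\mu_i$, so it is at most $q^{\delta k}$. By Lemma~\ref{variance}, the variance of $\log_qw^U$ is at most $(\delta k+3)kj$. Chebyshev's inequality, summed over all $U$, gives
\[
1-\mu(T)\le\kappa\cdot\frac{4(\delta k+3)}{\varepsilon^2k}=\frac14+o(1),
\]
as claimed.

\medskip\noindent\emph{The second moment.}
Let $w_T$ be equal to $w$ on $T$ and to $0$ elsewhere. Let $Y$ be the average of $w_T(MA)$ over all $t\times k$ matrices $M$ of rank $t$. Each $MA$ is uniformly distributed, so $\E Y=\mu(T)\ge1/2$.

Take two such matrices $M$ and $M'$, with row spaces $W$ and $W'$, and let $j=\dim(W\cap W')$. If $j=0$, then $MA$ and $M'A$ are independent. If $j\ge1$, consider the $j$-dimensional subspaces
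\[
U=\{u\colon uM\in W'\},\qquad U'=\{u\colon uM'\in W\}.
\]
The restriction of the map $v\mapsto vA$ to $W\cap W'$ carries the same information as $(MA)|_U$, and the same as $(M'A)|_{U'}$. Given this restriction, $MA$ and $M'A$ are independent.

The conditional expectation of $w_T(MA)$ is at most $w^U(MA)$, and it is zero if $w^U(MA)>q^{(1-\varepsilon/2)kj}$. In either case it is at most $q^{(1-\varepsilon/2)kj}$. Since $\E\,w_T(M'A)\le1$, we obtain
\begin{equation}\label{pair}
\E\big(w_T(MA)\,w_T(M'A)\big)\le q^{(1-\varepsilon/2)kj}.
\end{equation}

A fixed $j$-dimensional subspace of $\F_q^k$ lies in a uniformly chosen $t$-dimensional one with probability
\[
\prod_{i=0}^{j-1}\frac{q^t-q^i}{q^k-q^i}\le q^{(t-k)j}.
\]
So the proportion of pairs $(M,M')$ with $\dim(W\cap W')=j$ is at most $\kappa q^{(t-k)j}$. Pairs with $j=0$ contribute nothing to the variance, and \eqref{pair} yields
\[
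\Var\,Y\le\sum_{j=1}^t\kappa\,q^{tj-\varepsilon kj/2}=O\big(q^{-\varepsilon k/2}\big).
\]
Hence $\PP(Y=0)\le\Var\,Y/(\E Y)^2=O(q^{-\varepsilon k/2})$.

\medskip\noindent\emph{Conclusion.}
Suppose that all $A_i$ are injective and $Y>0$. Then $w(MA)>0$ for some $M$ of rank $t$, so $MA_i$ is bad for $X_i$ for every $i$. This means that $M$ is bad for $\B$, and by Lemma~\ref{flag} the set $\B$ is not a cutting $s$-blocking set. The random union is therefore a cutting $s$-blocking set with probability at most $(1+o(1))\PP(Y=0)$. As $\delta<\varepsilon/2$, this is below $q^{-\delta k}$ for large $k$.
\end{proof}

\begin{remark}
Without a bound on the width, a single piece could be an arbitrary point set of $\PG(k-1,q)$. The statement of Theorem~\ref{main1} would then be a lower bound for all cutting $s$-blocking sets, which we are not able to prove.
\end{remark}

\section{Covering codes and saturating sets}\label{sec:cov}

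By Proposition~\ref{reduction}, Theorem~\ref{main2} follows from the next result.

\begin{theorem}\label{coord}
For every prime power $q$ and every $R\ge2$, the space $\F_Q^R$ has a coordinatising set of size at most $3R^2+R$. If $R\ge169$, it has one of size at most $R+56\sqrt R$.
\end{theorem}

In Proposition~\ref{explicit} we offered $R$ alternatives for one basis vector. Now we offer $O(\sqrt R)$ alternatives for each of four basis vectors. The costs of these alternatives add up, while the numbers of bases they provide multiply. The analysis repeatedly intersects an exceptional set with random translates of itself, in the spirit of Rogers' covering argument \cite{Rogers}.

\begin{notation}
For $1\le i<R$, let $V_i$ be the space of vectors of $\F_Q^R$ whose first $i$ coordinates are zero. For $c\in V_i$, put $\tau_{i,c}(x)=x-x_ic$. For $B\subseteq\F_Q^R$ and $h\in\F_Q^j$, let $\sigma(B\,|\,h)$ be the proportion of the vectors beginning with $h$ that belong to $B$. We call $h$ a \emph{prefix} of length $j$.
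\end{notation}

The map $\tau_{i,c}$ is linear and fixes the first $i$ coordinates. If $x_i\neq0$ and $c\in V_i$ is uniformly random, then the remaining coordinates of $\tau_{i,c}(x)$ are uniformly random. Moreover, if $c^{(i)}\in V_i$ for $1\le i\le j$, then successive elimination shows that
\begin{equation}\label{elim}
\tau_{j,c^{(j)}}\circ\dots\circ\tau_{1,c^{(1)}}(x)
\end{equation}
is the coordinate vector of $x$ in the basis $e_1+c^{(1)},\dots,e_j+c^{(j)},e_{j+1},\dots,e_R$.

\begin{proof}[Proof of Theorem~\ref{coord}]
For the first statement, take $e_2,\dots,e_R$ and the vectors $e_1+c$ for $3R^2$ independent uniformly random $c\in V_1$. By Lemma~\ref{prod}, a fixed $x$ with $x_1=1$ has $\F_q$-dependent coordinates in all the resulting bases with probability at most $q^{-R^2}$. There are only $q^{R(R-1)}$ such vectors, so some choice works for all of them, and hence for their nonzero multiples.

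Now let $R\ge169$. Put $a=\lceil3\sqrt R\rceil$ and $\eta=q^{-a}$. Then
\begin{equation}\label{params}
a^2\ge9R,\qquad 4a+5\le12\sqrt R+9\le R.
\end{equation}
We shall choose multisets $C_i\subseteq V_i$ in the order $i=4,3,2,1$, with $|C_4|=12a+3$ and $|C_3|=|C_2|=|C_1|=2a$. Let $B_4$ be the set of vectors whose coordinates are linearly dependent over $\F_q$, and define
\[
B_{i-1}=\{x\colon\ \tau_{i,c}(x)\in B_i\text{ for every }c\in C_i\},\qquad i=4,3,2,1.
\]
All these sets are invariant under multiplication by $\F_Q^*$.

Our aim is to ensure that $B_0$ contains no vector with $x_1\ne0$. For such a vector we can then pick $c^{(1)}\in C_1,\dots,c^{(4)}\in C_4$ one after the other so that the vector \eqref{elim}, with $j=4$, lies outside $B_4$. This makes
\[
\cU=\{e_i+c\colon1\le i\le4,\ c\in C_i\}\cup\{e_5,\dots,e_R\}
\]
coordinatising, and $|\cU|\le R+18a-1\le R+54\sqrt R+17\le R+56\sqrt R$.

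\medskip\noindent\emph{The choice of $C_4$.}
Take its elements independently and uniformly from $V_4$, and let $x$ be a uniformly random vector with $x_1=1$. The elements $x_1,\dots,x_4$ are dependent over $\F_q$ with probability at most $(q+q^2+q^3)/Q\le q^{4-R}$. Fix an $x$ for which they are independent. Then $x_4\ne0$, and the events $\tau_{4,c}(x)\in B_4$, $c\in C_4$, are independent, each of probability at most $q^{-1/3}$ by Lemma~\ref{prod}. By \eqref{params},
\[
\E\,\sigma(B_3\,|\,1)\le q^{4-R}+q^{-4a-1}\le2q^{-4a-1}\le\eta^4.
\]
We fix $C_4$ so that $\sigma(B_3\,|\,1)\le\eta^4$.

Call a prefix $h$ of length $j$, where $1\le j\le4$, \emph{light} if $\sigma(B_3\,|\,h)\le\eta^{5-j}$. We need three properties.
\begin{enumerate}
\item[(a)] Every nonzero prefix of length $1$ is light, since $B_3$ is invariant under scaling.
\item[(b)] A light prefix has no zero entry. Indeed, the maps $\tau_{4,c}$ fix the first four coordinates, so a vector with a zero among them lies in $B_3$.
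\item[(c)] If $h$ is light of length $j\le3$, then $(h,z)$ is light for all but at most $\eta Q$ elements $z\in\F_Q$. This is Markov's inequality, because $\sigma(B_3\,|\,h)$ is the average of $\sigma(B_3\,|\,h,z)$ over $z$.
\end{enumerate}

The remaining multisets are provided by the following lemma.

\begin{lemma}\label{boost}
Let $i\in\{1,2,3\}$, and suppose that $\sigma(B_i\,|\,h')\le\gamma$ for every light prefix $h'$ of length $i+1$. Then $C_i$ can be chosen, with $|C_i|=2a$, so that $\sigma(B_{i-1}\,|\,h)\le Q^3\gamma^a$ for every light prefix $h$ of length $i$.
\end{lemma}

\begin{proof}
Write the elements of $C_i$ as $(0^i,\alpha_l,\beta_l)$, where $\alpha_l\in\F_Q$, $\beta_l\in\F_Q^{R-i-1}$ and $1\le l\le2a$. The corresponding map sends $(h,z,v)$ to
\begin{equation}\label{image}
(h,\ z-h_i\alpha_l,\ v-h_i\beta_l).
\end{equation}

First choose the $\alpha_l$ independently and uniformly. Fix a light prefix $h$ of length $i$ and an element $z\in\F_Q$. By (b), the elements $z-h_i\alpha_l$ are independent and uniform. By (c), the probability that at least $a$ of the prefixes $(h,z-h_i\alpha_l)$ fail to be light is at most $\binom{2a}a\eta^a\le q^{2a-a^2}$. There are at most $Q^4$ pairs $(h,z)$, and $4R+2a-a^2<0$ by \eqref{params}. So we may fix the $\alpha_l$ in such a way that, for every light $h$ and every $z$, the prefix $(h,z-h_i\alpha_l)$ is light for at least $a$ indices $l$.

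Next choose the $\beta_l$ independently and uniformly. Fix $x=(h,z,v)$ with $h$ light. The vectors $v-h_i\beta_l$ are independent and uniform. For at least $a$ indices $l$, the vector \eqref{image} has a light prefix of length $i+1$, and so it lies in $B_i$ with probability at most $\gamma$. Hence $\PP(x\in B_{i-1})\le\gamma^a$, and
\[
\E\sum_{h\text{ light}}\sigma(B_{i-1}\,|\,h)\le Q^i\gamma^a\le Q^3\gamma^a,
\]
where the sum runs over prefixes of length $i$. Any choice of the $\beta_l$ for which the sum is at most its expectation will do.
\end{proof}

By the definition of light prefixes, Lemma~\ref{boost} applies with $i=3$ and $\gamma=\eta$. Using it for $i=3,2,1$ in turn, we get
\begin{align*}
\sigma(B_2\,|\,h)&\le Q^3q^{-a^2}\le Q^{-6}&&\text{for light $h$ of length }3,\\
\sigma(B_1\,|\,h)&\le Q^{3-6a}\le Q^{-a}&&\text{for light $h$ of length }2,\\
\sigma(B_0\,|\,h)&\le Q^{3-a^2}<Q^{-R}&&\text{for light $h$ of length }1.
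\end{align*}
Only $Q^{R-1}$ vectors begin with a given prefix of length $1$, so the last proportion is zero. By (a), $B_0$ contains no vector with $x_1\ne0$, which was our aim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Combine Theorem~\ref{coord} with Proposition~\ref{reduction}. The finitely many values $R<169$ only affect the constant $C$.
\end{proof}

In the language of codes, the result reads as follows.

\begin{cor}
For every prime power $q$ and all $r>R\ge2$,
\[
l_{q^R}(r,R)\le\left(R+C\sqrt R\right)\frac{q^{r-R+1}-1}{q-1}.
\]
\end{cor}

As $R\to\infty$, this exceeds the lower bound of Theorem~\ref{knownsat}~\textit{i)} by a factor of at most $(e+o(1))\frac q{q-1}$, uniformly in $q$ and $r$. Proposition~\ref{linlower} shows that for $q\to\infty$ the remaining factor $e$ cannot be removed by using a bounded number of subgeometries.

\section{Appendix}

\noindent\textit{Proof of Lemma~\ref{prod}.}
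We have
\[
\prod_{i\ge1}(1-q^{-i})\ge\left(1-\frac1q\right)\left(1-\sum_{i\ge2}q^{-i}\right)=1-\frac1q-\frac1{q^2}.
\]
Furthermore, $\frac1q+\frac1{q^2}\le\frac3{2q}\le\min\{\frac34,q^{-1/3}\}$, because $q^{2/3}\ge2^{2/3}>\frac32$. The first consequence follows from
\[
\qbinom nj\le q^{j(n-j)}\prod_{i=1}^j(1-q^{-i})^{-1}.
\]
For the second, note that the random vectors complete the given ones to a basis with probability $\prod_{i=1}^{n-j}(1-q^{-i})$.
\hfill\qed

\medskip
\noindent\textit{Proof of Lemma~\ref{variance}.}
Put $L=d\ln q$. We first show that
\begin{equation}\label{pointwise}
x\ln^2x\le(2+L)(x\ln x-x+1)\qquad\text{for }0\le x\le e^L.
\end{equation}
This is clear for $x=0$. For $x=e^u$ it reads $u^2\le(2+L)(u-1+e^{-u})$. If $u\le0$, then $u-1+e^{-u}\ge u^2/2$, which suffices. If $0\le u\le L$, then
\[
(2+L)(u-1+e^{-u})-u^2\ge(2+u)(u-1+e^{-u})-u^2=u-2+(2+u)e^{-u}.
\]
The last expression vanishes at $u=0$ and has derivative $1-(1+u)e^{-u}\ge0$. This proves \eqref{pointwise}.

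Now substitute $x=w(z)$ and average over uniformly chosen $z\in\Omega$. Since $w$ has average $1$, we get $\E_\mu\ln^2w\le(2+L)\E_\mu\ln w$. Dividing by $\ln^2q$ gives
\[
\Var_\mu(\log_qw)\le\E_\mu\log_q^2w\le\left(d+\frac2{\ln q}\right)D(\mu)\le(d+3)D(\mu).
\]
\hfill\qed

\begin{thebibliography}{99}

\bibitem{ASW} S. Adriaensen, P. Sziklai, Zs. Weiner, A note on short minimal codes from subgeometries, arXiv:2511.15372.

\bibitem{ABN} G. N. Alfarano, M. Borello, A. Neri, A geometric characterization of minimal codes and their asymptotic performance, \emph{Adv. Math. Commun.} 16 (2022).

\bibitem{ABN2} G. N. Alfarano, M. Borello, A. Neri, Outer strong blocking sets, arXiv:2301.09590.

\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri, A. Ravagnani, Three combinatorial perspectives on minimal codes, \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{ABDN} N. Alon, A. Bishnoi, S. Das, A. Neri, Strong blocking sets and minimal codes from expander graphs, \emph{Trans. Amer. Math. Soc.} 377 (2024).

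\bibitem{BCMP} D. Bartoli, A. Cossidente, G. Marino, F. Pavese, On cutting blocking sets and their codes, \emph{Forum Math.} 34 (2022).

\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt, A. Potukuchi, Blocking sets, minimal codes and trifferent codes, \emph{J. London Math. Soc.} 109 (2024).

\bibitem{BK} A. Bishnoi, I. Kakatelis, Explicit strong blocking sets and minimal codes from expander graphs using a new graph parameter, arXiv:2610.33219.

\bibitem{BT} A. Bishnoi, I. Tomon, Explicit constructions of optimal blocking sets and minimal codes, arXiv:2411.10179.

\bibitem{CCP} H. Chabanne, G. Cohen, A. Patey, Towards secure two-party computation from the wire-tap channel, in: \emph{Information Security and Cryptology -- ICISC 2013}, Springer, 2014.

\bibitem{DGMP} A. A. Davydov, M. Giulietti, S. Marcugini, F. Pambianco, Linear nonbinary covering codes and saturating sets in projective spaces, \emph{Adv. Math. Commun.} 5 (2011).

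\bibitem{DMP} A. A. Davydov, S. Marcugini, F. Pambianco, New covering codes of radius $R$, codimension $tR$ and $tR+R/2$, and saturating sets in projective spaces, \emph{Des. Codes Cryptogr.} 87 (2019).

\bibitem{Denaux} L. Denaux, Constructing saturating sets in projective spaces using subgeometries, \emph{Des. Codes Cryptogr.} 90 (2022).

\bibitem{FS} Sz. L. Fancsali, P. Sziklai, Lines in higgledy-piggledy arrangement, \emph{Electron. J. Combin.} 21 (2014).

\bibitem{HN} T. H\'eger, Z. L. Nagy, Short minimal codes and covering codes via strong blocking sets in projective spaces, \emph{IEEE Trans. Inform. Theory} 68 (2022); arXiv:2103.07393.

\bibitem{MRRSW} J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters, LDPC codes achieve list decoding capacity, in: \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science}, 2020.

\bibitem{Rogers} C. A. Rogers, Lattice coverings of space, \emph{Mathematika} 6 (1959).

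\bibitem{Scotti} M. Scotti, On the lower bound for the length of minimal codes, arXiv:2302.05350.

\bibitem{TQLZ} C. Tang, Y. Qiu, Q. Liao, Z. Zhou, Full characterization of minimal linear codes as cutting blocking sets, \emph{IEEE Trans. Inform. Theory} 67 (2021).

\end{thebibliography}

\end{document}
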